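\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\begin{document}

\title{The indices of a commuting square and the minimal actions of the
Woronowicz quantum group $S_\mu U(d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All pairs of Jones indices occurring in a commuting square of II$_1$ factors
are determined. The index is shown to be the only obstruction to embedding a
given subfactor into one defined by a minimal action of $S_\mu U(d)$.
\end{abstract}

\section{Introduction}

In \cite{Pi} Pinzari characterized the representation category of $S_\mu U(d)$
by means of a special object, as a step towards extending the duality theory of
\cite{DR} to quantum groups. She also showed that positivity confines the
statistics parameter of a Hecke symmetry to an interval and a discrete series.
\smallskip

For applications one wants to realize such categories on von Neumann algebras.
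A minimal action $\alpha$ of $S_\mu U(d)$ on a factor $W$ does so through the
inclusion $W^\alpha\subset({\rm End}(H)\otimes W)^\alpha$, where $H$ carries the
defining representation. Ueda constructed minimal actions on free products
\cite{U}. The main open problem is to decide for which $\mu$ the factor $W$ can
be injective. For $d=2$ this is closely tied to Jones's problem on the indices of
irreducible hyperfinite subfactors; see \cite{V,Po3} and the recent progress in
\cite{K,WW}. {\sl We fall short of solving that problem.} The factors constructed
here with index at least $4$ are free products.
\smallskip

We settle instead a more modest question: which inclusions $N\subset M$ of II$_1$
factors can be placed inside the above inclusions, compatibly with the
conditional expectations? More generally, which pairs of indices
$$\ell=[M:N],\qquad \kappa^2=[Q:P]$$
occur when $N\subset M$ and $P\subset Q$ form a commuting square? Write
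$[n]=\nu^{1-n}+\nu^{3-n}+\dots+\nu^{n-1}$. For $\kappa=\nu+\nu^{-1}$ with
$0<\nu\le1$, the answer is
$$\ell\le 1+\nu^{-2}\qquad\text{or}\qquad
\ell=\frac{[2][n+2]}{[n+1]},\quad n=0,1,2,\dots.\eqno(1.1)$$
For $\kappa<2$, apart from $\ell=1$ and $\ell=\kappa^2$, the pairs correspond to
the Coxeter diagrams $B_k$, $H_3$, $H_4$. Moreover {\sl every} inclusion with an
allowed index can be embedded (Theorem 7.1). For $\kappa\ge2$ the larger inclusion
can be taken to come from any compact matrix quantum group whose fundamental
representation is irreducible of quantum dimension $\kappa$ (Theorem 7.2).
\smallskip

The necessity of these conditions is due in substance to Popa \cite{Po1}, who
derived restrictions on commuting squares from his set of relative dimensions;
see \cite{C} for recent work on that set. Our contribution is the converse, which
to our knowledge is new. The case $\ell=1$ reduces to known existence theorems for
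subfactors \cite{J,Po2,SU}.
\smallskip

In section 2 we fix notation and state the results we quote. In section 3 we
recall Popa's argument and list the pairs it allows.
\smallskip

In section 4 we attach a weighted path to the given inclusion and obtain a
$C^*$--category with a selfconjugate functor of dimension $\kappa$. This is a
variant, with factors at the vertices, of the weighted graphs of De Commer and
Yamashita \cite{DY}.
\smallskip

In section 5 we treat $\kappa<2$, adapting the use of unitary Hecke symmetries in
\cite{GHJ,We}. For $\kappa>2$ the Hecke symmetry is not unitary. In section 6 we
replace it by quantum group actions and free products, following \cite{U,SU}.
Section 7 contains the main results.

\section{Preliminaries}

We write $\tau$ for the normalized trace of a II$_1$ factor and $E_N$ for the
trace preserving expectation onto a subalgebra $N$. We say that $N\subset M$
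{\sl embeds} into $P\subset Q$ if there is a trace preserving unital embedding of
$M$ into $Q$ under which $N\subset P$ and $E_P|_M=E_N$. The four factors then form
a commuting square. It may be degenerate, and $[P:N]$ may be infinite.

We use the following facts from \cite{PP,Wa}. If $[M:N]=\ell<\infty$, there is a
finite basis $m_i\in M$ and there are projections $p_i\in N$ with
$$x=\sum_i m_iE_N(m_i^*x),\qquad E_N(m_i^*m_j)=\delta_{ij}p_i,\qquad
\sum_i m_im_i^*=\ell .$$
Conversely, if finitely many $x_i,y_i\in M$ satisfy $x=\sum_i x_iE_N(y_ix)$ for all
$x\in M$, then $[M:N]=\sum_i x_iy_i$. Finally, $[M:N]^{-1}$ is the largest $c$ such
that $E_N(x)\ge cx$ for all $x\ge0$.
\smallskip

Let $G$ be a compact quantum group with Hopf $^*$--algebra ${\cal A}$ and Haar
state $h$; see \cite{NT}. Each unitary representation $v=(v_{ij})$ has a positive
Woronowicz matrix $F_v$. We use bases in which it is diagonal, with entries
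$F^v_i$. The quantum dimension is $d(v)={\rm Tr}\,F_v$, and
$${\rm Tr}(F_vx)={\rm Tr}(F_v^{-1}x),\qquad x\in(v,v).\eqno(2.1)$$
There is a character $f$ of ${\cal A}$ with $f(v_{ij})=\delta_{ij}F^v_i$ and
$f(v_{ij}^*)=\delta_{ij}/F^v_i$. The matrix $F_v^{1/2}(v_{ij}^*)F_v^{-1/2}$ is
unitary. For irreducible $v$,
$$h(v_{kj}v_{li}^*)=\delta_{kl}\delta_{ij}F^v_j/d(v),\eqno(2.2)$$
and coefficients of inequivalent irreducibles are orthogonal.

A {\sl $G$--algebra} is a unital $^*$--algebra ${\cal O}$ with a counital
$^*$--coaction $\alpha:{\cal O}\to{\cal O}\otimes{\cal A}$. For representations
$u,v$, let $(u,v)_{\cal O}$ be the space of matrices $T$ over ${\cal O}$ such that
$$\alpha(T_{ij})=\sum_{k,l}T_{kl}\otimes v_{ki}^*u_{lj}.$$
These are the arrows of a $^*$--category which contains the intertwiners of $G$ and
is stable under $T\mapsto 1_w\otimes T$. The entries of the elements of
$(\iota,v)_{\cal O}$, with $v$ irreducible, span ${\cal O}$. A standard solution
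$R_v\in(\iota,\bar v\otimes v)$ of the conjugate equations defines the unnormalized
left inverse
$$\Phi_v(T)=R_v^*(1_{\bar v}\otimes T)R_v=\sum_i T_{ii}/F^v_i\in{\cal O}^\alpha,
\qquad T\in(v,v)_{\cal O}.$$
The same notation applies to normal actions on von Neumann algebras. An action on
$W$ is {\sl minimal} if it is faithful and $(W^\alpha)'\cap W={\Bbb C}$.
\medskip

\noindent{\bf 2.1 Theorem} (\cite{N}, extending \cite{DY}) {\sl Let ${\rm Rep}(G)$
act on the left on a $C^*$--category ${\cal M}$ with subobjects and direct sums,
and let $m$ be an object. There are a $G$--algebra ${\cal O}$ and identifications
$(u,v)_{\cal O}=(um,vm)$ which preserve composition, adjoints, the intertwiners of
$G$ and left tensoring by identity arrows. The map $({\rm id}\otimes h)\alpha$ onto
${\cal O}^\alpha=(m,m)$ is positive.}

\section{Admissible pairs of indices}

\noindent{\bf 3.1 Definition} For $\ell,\kappa\ge1$ set
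$$r_0=\kappa-\frac{\ell}{\kappa},\qquad
r_{j+1}=\kappa-\frac1{r_j}\quad\text{as long as } r_j>0.\eqno(3.1)$$
The pair $(\ell,\kappa)$ is {\sl admissible} if no $r_j$ is negative. Its
{\sl length} is the integer $n$ with $r_n=0$, or $\infty$ if there is none.
\medskip

\noindent{\bf 3.2 Proposition} (Popa) {\sl If an inclusion of index $\ell$ embeds
into one of index $\kappa^2<\infty$, then $(\ell,\kappa)$ is admissible.}
\medskip

\noindent{\bf Proof} Call a real number $r$ {\sl attained} if there are II$_1$
factors $P\subset Q$ of index $\kappa^2$ and a projection $p\in Q$ with
$E_P(p)=r/\kappa$. Such a number is nonnegative.

Let $r>0$ be attained, and let $Q_1=\langle Q,e\rangle$ be the basic construction.
Since $epe=(r/\kappa)e$, the element $p'=(\kappa/r)pep$ is a projection under $p$.
Moreover
$$E_Q(p-p')=\Big(1-\frac1{\kappa r}\Big)p .$$
The inclusion $pQp\subset pQ_1p$ has index $\kappa^2$, so $\kappa-1/r$ is attained.

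Now let $N\subset M$ embed into $P\subset Q$, and let $(m_i)$ be a basis of $M$ over
$N$. Then $em_i^*m_je=\delta_{ij}p_ie$, so $z=\sum_i m_iem_i^*$ is a projection of
$Q_1$ with $E_Q(z)=\ell/\kappa^2$. The projection $1-z$ shows that $r_0$ is
attained. Hence every $r_j$ is attained.
\medskip

\noindent{\bf 3.3 Proposition} {\sl Let $\ell$ belong to the Jones set
$\{4\cos^2(\pi/k):k\ge3\}\cup[4,\infty)$.
\begin{description}
\item{\rm a)} If $\kappa=\nu+\nu^{-1}$ with $0<\nu\le1$, then $(\ell,\kappa)$ is
admissible if and only if $(1.1)$ holds.
\item{\rm b)} If $\kappa<2$, then $(\ell,\kappa)$ is admissible if and only if
$\kappa=2\cos(\pi/c)$ for an integer $c\ge3$ and one of the following holds:
$\ell=\kappa^2$; $\ell=1$; $\ell=2$ and $c$ is even;
$\ell=4\cos^2(\pi/5)$ and $c\in\{10,30\}$. The length is then finite.
\end{description}}
\medskip

\noindent{\bf Proof} The map $T(r)=\kappa-1/r$ is increasing on $(0,\infty)$.

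a) Its fixed points are $\nu$ and $\nu^{-1}$. If $r_0\ge\nu$, that is
$\ell\le1+\nu^{-2}$, then all $r_j\ge\nu$. On $(0,\nu)$ we have $T(r)<r$. An infinite
positive orbit in this interval would decrease to a fixed point smaller than $\nu$,
which is impossible. So for $r_0<\nu$ admissibility means that $r_n=0$ for some $n$.
By induction this is equivalent to $r_0=[n]/[n+1]$, and hence to
$\ell=[2][n+2]/[n+1]$.

b) Now $T(r)<r$ for all $r>0$ and there is no fixed point, so an admissible pair has
finite length $n$. Also $\ell\le\kappa^2<4$, so $\ell=4\cos^2(\pi/k)$.

Consider the path with vertices $-1,0,\dots,n$, with weight $\sqrt\ell$ on the first
edge and weight $1$ on the others. The positive vector
$$x_{-1}=\sqrt\ell,\qquad x_0=\kappa,\qquad x_{j+1}=r_jx_j$$
is an eigenvector of its adjacency matrix with eigenvalue $\kappa$. Conversely, if
this matrix has norm $\kappa$, the successive ratios of its Perron--Frobenius vector
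solve $(3.1)$ and give $r_n=0$.

The path is the Coxeter diagram with labels $k,3,\dots,3$. Its norm is less than $2$
exactly when the Coxeter group is finite, and the norm is then $2\cos(\pi/c)$, with
$c$ the Coxeter number \cite[Ch.~1]{GHJ}. The possible diagrams are $I_2(k)$,
$A_{n+2}$, $B_{n+2}$, $H_3$ and $H_4$. Their Coxeter numbers are $k$, $n+3$, $2n+4$,
$10$ and $30$, which gives the list.
\medskip

\noindent{\it Remark} Put $q=\nu^{-2}$ and $\ell=(1+q^{-1})(1+\lambda)$. For $\ell>1$
in the Jones set, condition $(1.1)$ says that $0\le\lambda\le q-1$ or
$\lambda=q^d(q-1)/(q^d-1)$ with $d\ge1$ (read as $1/d$ when $q=1$). These are the
nonnegative statistics parameters of \cite[Theorem 3.3]{Pi}.

\section{The model category}

Fix II$_1$ factors $N\subset M$ of index $\ell$, a basis $(m_i)$, and an admissible
pair $(\ell,\kappa)$ of length $n$.

Let ${\cal M}_{-1}$ be the $C^*$--category of finitely generated projective right
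Hilbert $N$--modules. For each integer $j$ with $0\le j\le n$, let ${\cal M}_j$ be a
copy of the corresponding category over $M$. Put
${\cal M}=\bigoplus_j{\cal M}_j$, with finitely supported objects.

For an $M$--module $L$, write $L^{(j)}$ for its copy in ${\cal M}_j$, and
$L_N\in{\cal M}_{-1}$ for $L$ with inner product $E_N\langle\cdot,\cdot\rangle$. For
$K\in{\cal M}_{-1}$ and $j\ge1$, define a $^*$--functor $X:{\cal M}\to{\cal M}$ by
$$XK=(K\otimes_NM)^{(0)},\qquad XL^{(0)}=L_N\oplus L^{(1)},\qquad
XL^{(j)}=L^{(j-1)}\oplus L^{(j+1)},$$
omitting $L^{(n+1)}$ if $n<\infty$. The summands of $X^2a$ are labelled by paths of
two steps.

We define a natural transformation $R_a:a\to X^2a$, supported on the paths which
return to their starting point, by the following components:
$$\begin{array}{ll}
-1\to0\to-1:&\xi\mapsto\kappa^{1/2}\,\xi\otimes1,\\[2pt]
0\to-1\to0:&\xi\mapsto\kappa^{-1/2}\sum_i\xi m_i\otimes m_i^*,\\[2pt]
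j\to j+1\to j:&\xi\mapsto r_j^{1/2}\xi\qquad(0\le j<n),\\[2pt]
j+1\to j\to j+1:&\xi\mapsto r_j^{-1/2}\xi\qquad(0\le j<n).
\end{array}$$
The second map is $M$--linear by the basis property. The adjoints of the first two
maps are $\xi\otimes y\mapsto\kappa^{1/2}\xi E_N(y)$ and
$\xi\otimes y\mapsto\kappa^{-1/2}\xi y$. For $T\in(Xa,Xa)$ set
$$\Phi(T)=R_a^*X(T)R_a\in(a,a).$$

Let ${\rm Tr}_N$ and ${\rm Tr}_M$ be the traces on modules induced by $\tau$. Define a
faithful trace ${\rm Tr}$ on ${\cal M}$ as ${\rm Tr}_N$ on ${\cal M}_{-1}$ and as
$w_j{\rm Tr}_M$ on ${\cal M}_j$, where $w_0=\kappa$ and $w_{j+1}=r_jw_j$.
\medskip

\noindent{\bf 4.1 Lemma} {\sl For every object $a$:
\begin{description}
\item{\rm a)} $R_a^*R_a=\kappa$ and $R_{Xa}^*X(R_a)=1_{Xa}$.
\item{\rm b)} ${\rm Tr}\,\Phi(T)={\rm Tr}\,T$ for $T\in(Xa,Xa)$.
\item{\rm c)} $T\le\kappa X(\Phi(T))$ for positive $T\in(Xa,Xa)$.
\end{description}
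For $m=N\in{\cal M}_{-1}$ one has $(m,m)=N$ and $(Xm,Xm)=M$. The functor $X$ gives the
inclusion of the former in the latter, and $\Phi=\kappa E_N$ on $M$.}
\medskip

\noindent{\bf Proof} We may assume that $a$ lies in a single ${\cal M}_j$.

a) At the vertices $-1$, $0$ and $j\ge1$, the value of $R_a^*R_a$ is respectively
$\kappa$, $\ell/\kappa+r_0$ and $1/r_{j-1}+r_j$. Each equals $\kappa$ by $(3.1)$.

Only paths running back and forth along a single edge contribute to
$R_{Xa}^*X(R_a)$. For an edge $\{j,j+1\}$ with $j\ge0$ the contribution is
$r_j^{1/2}r_j^{-1/2}=1$. For the first edge it is
$\xi\otimes y\mapsto(\xi\otimes1)y$ on $K\otimes_NM$, and
$\xi\mapsto\sum_i\xi m_iE_N(m_i^*)$ on $L_N$. Both maps are the identity.

b) The two summands of $Xa$ lie at different vertices, so we may check each edge
separately. On $K\otimes_NM$ the map $\Phi$ is $\kappa E_N$ applied to matrix entries,
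which agrees with $w_0=\kappa$.

On $L_N$ it suffices to take $T\zeta=\xi E_N\langle\eta,\zeta\rangle$. Then
$$\Phi(T)\zeta=\kappa^{-1}\sum_i\xi E_N(\langle\eta,\zeta\rangle m_i)m_i^*
=\kappa^{-1}\xi\langle\eta,\zeta\rangle ,$$
so $w_0{\rm Tr}_M\Phi(T)=\tau\langle\eta,\xi\rangle={\rm Tr}_NT$. On the remaining
edges the assertion is the relation $w_{j+1}=r_jw_j$.

c) Write $T=S^*S$. By naturality and a), $S=R_{Xa}^*X^2(S)X(R_a)$. Since
$R_{Xa}R_{Xa}^*\le\kappa$, we obtain $S^*S\le\kappa X(R_a^*X(S^*S)R_a)$.

The last statement follows from the definitions.

\section{The root of unity case}

\noindent{\bf 5.1 Proposition} {\sl Let $[M:N]=\ell$ and let $(\ell,\kappa)$ be
admissible, with $\kappa<2$. Then $N\subset M$ embeds into an inclusion $P\subset Q$
of II$_1$ factors of index $\kappa^2$. If $N$ is hyperfinite, so are $P$ and $Q$.}
\medskip

\noindent{\bf Proof} Put $B_k=(X^km,X^km)$, and include $B_k$ in $B_{k+1}$ by $X$.
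Thus $B_0=N$ and $B_1=M$. By Lemma 4.1 the tracial states $\kappa^{-k}{\rm Tr}$ are
compatible, and $E_{B_k}=\kappa^{-1}\Phi$ on $B_{k+1}$. Let $Q$ be the tracial weak
closure of $\bigcup_kB_k$. Each $B_k$ is a finite direct sum of amplifications of $N$
and $M$, so $Q$ is hyperfinite if $N$ is.

We first check that $Q$ is a factor. The centre of $B_k$ consists of the functions on
the vertices reached from $-1$ in $k$ steps. On these centres, $E_{B_k}$ is the
transition operator of a nearest neighbour random walk on the finite path, with
positive probabilities independent of $k$. The two step walk is irreducible and
aperiodic on each parity class. If $z$ is central in $Q$, the uniformly bounded
functions $z_k=E_{B_k}(z)$ satisfy $z_k=E_{B_k}(z_{k+2l})$ for all $l$. Letting
$l\to\infty$ shows that $z_k$ is constant. Hence $z$ is a scalar.

For $k\ge1$ let $e_k=\kappa^{-1}R_{X^{k-1}m}R_{X^{k-1}m}^*\in B_{k+1}$. By naturality
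and Lemma 4.1 a), this projection commutes with $B_{k-1}$ and satisfies
$$e_kye_k=E_{B_{k-1}}(y)e_k\quad(y\in B_k),\qquad E_{B_k}(e_k)=\kappa^{-2}.$$
Choose $q$ of modulus one with $2+q+\bar q=\kappa^2$, and consider the unitary Hecke
generators $g_k=(q+1)e_k-1$. For $y\in B_k$, expanding the product gives
$$E_{B_k}(g_k^*yg_k)=\frac{|q+1|^2}{\kappa^2}E_{B_{k-1}}(y)
-\frac{2+q+\bar q}{\kappa^2}\,y+y=E_{B_{k-1}}(y).\eqno(5.1)$$

Set $b_0=1$ and $b_k=g_1\cdots g_k\in B_{k+1}$. Since $g_{k+1}$ commutes with $B_k$, the
formula
$$\theta(x)=b_kxb_k^*,\qquad x\in B_k,$$
defines a trace preserving endomorphism of $Q$ which fixes $N$ pointwise. Put
$P=\theta(Q)$. For $x\in B_{k+1}$, equation $(5.1)$ gives
$$E_{\theta(B_{k+1})}(x)=b_{k+1}E_{B_{k+1}}(b_{k+1}^*xb_{k+1})b_{k+1}^*
=b_kE_{B_k}(b_k^*xb_k)b_k^*=E_{\theta(B_k)}(x).$$
Iterating, we find
$$E_P(x)=b_kE_{B_k}(b_k^*xb_k)b_k^*,\qquad x\in B_{k+1}.\eqno(5.2)$$
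For $k=0$ this says that $E_P|_M=E_N$.

By $(5.2)$ and Lemma 4.1 c), $E_P(x)\ge\kappa^{-2}x$ for positive $x$ in
$\bigcup_kB_k$, and hence for all positive $x\in Q$. Taking $k=1$ in $(5.2)$ gives
$E_P(e_1)=\kappa^{-2}$, so the constant is optimal. Therefore $[Q:P]=\kappa^2$.

\section{Tracial actions of quantum groups}

Let $\varphi$ be an invariant state on a $G$--algebra ${\cal O}$. Invariance implies
that applying $\varphi$ to the entries maps $(u,v)_{\cal O}$ into $(u,v)$. Put
$$\sigma=({\rm id}\otimes f)\alpha,\qquad t_v=\varphi\circ\Phi_v .$$

\noindent{\bf 6.1 Lemma} {\sl The following conditions are equivalent.
\begin{description}
\item{\rm a)} $\varphi(xy)=\varphi(y\sigma(x))$ for all $x,y\in{\cal O}$.
\item{\rm b)} $t_u(S^*T)=t_v(TS^*)$ for all $u,v$ and all $S,T\in(u,v)_{\cal O}$.
\item{\rm c)} Condition {\rm b)} holds for $u=\iota$ and $v$ irreducible.
\end{description}}
\medskip

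\noindent{\bf Proof} Assume a). We have $\sigma(T_{ij})=T_{ij}F^u_j/F^v_i$. Using
$(2.1)$ in the first and last steps,
$$t_v(TS^*)=\sum_{i,j}F^v_i\varphi(T_{ij}S_{ij}^*)
=\sum_{i,j}F^u_j\varphi(S_{ij}^*T_{ij})=t_u(S^*T).$$
Thus a) implies b), which implies c).

Assume c), and let $S=(S_i)$ and $T=(T_i)$ lie in $(\iota,v)_{\cal O}$, with $v$
irreducible. By Schur's lemma, $\varphi(T_iS_j^*)=c\,\delta_{ij}$ for a scalar $c$.
Hence $\varphi(S^*T)=t_v(TS^*)=c\,d(v)$. Applying $\varphi\otimes h$ to
$\alpha(S_j^*T_i)$ and using $(2.2)$ gives
$$\varphi(S_j^*T_i)=\delta_{ij}F^v_i\,\varphi(S^*T)/d(v)=c\,\delta_{ij}F^v_i .$$
Since $\sigma(T_i)=T_i/F^v_i$, condition a) holds for $x=T_i$ and $y=S_j^*$. If $S$ and
$T$ belong to inequivalent irreducibles, both sides of a) vanish. Such elements $x$,
and likewise such elements $y$, span ${\cal O}$.
\medskip

We call $({\cal O},\varphi)$ {\sl tracial} if these conditions hold. It is the category
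that carries a trace; $\varphi$ need not be a trace on ${\cal O}$.

From now on $G$ is a compact matrix quantum group whose fundamental representation $u$
is irreducible, with $d(u)=\kappa\ge2$.
\medskip

\noindent{\bf 6.2 Lemma} {\sl Let $[M:N]=\ell$ and let $(\ell,\kappa)$ be admissible.
There are a tracial $G$--algebra $({\cal O},\varphi)$, with bounded GNS representation,
and compatible unital embeddings $N\subset{\cal O}^\alpha$ and $M\subset(u,u)_{\cal O}$
such that $\varphi|_N=\tau$ and $\Phi_u|_M=\kappa E_N$.}
\medskip

\noindent{\bf Proof} Let $G^+$ be the free unitary quantum group generated by a unitary
matrix $U$ such that $F_u^{1/2}(U_{ij}^*)F_u^{-1/2}$ is unitary. Then $F_U=F_u$, and
$U\mapsto u$ defines a homomorphism $\pi$ of Hopf $^*$--algebras. The character $f^+$ of
$G^+$ equals $f\circ\pi$, since the two agree on generators.

By Banica's theorem \cite{B}, the intertwiners between words in $U$ and $\bar U$ have a
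basis of oriented noncrossing diagrams built from the standard solutions $R_U$ and
$\bar R_U$. Both closed loops have the value $\kappa$. By Lemma 4.1 a), we therefore
obtain an action of these words on ${\cal M}$ by sending $U$ and $\bar U$ to $X$, and
$R_U$ and $\bar R_U$ to $R$. It extends to ${\rm Rep}(G^+)$ because ${\cal M}$ has
subobjects and direct sums.

Let $({\cal O},\alpha^+)$ be the $G^+$--algebra given by Theorem 2.1 for the object $m$.
By Lemma 4.1,
$${\cal O}^{\alpha^+}=N,\qquad(U,U)_{\cal O}=M,\qquad\Phi_U=\kappa E_N .$$
Put $\varphi=\tau\circ({\rm id}\otimes h^+)\alpha^+$. Iterating Lemma 4.1 b) shows that
$t_v={\rm Tr}$ on $(vm,vm)$ for every word $v$. Standard left inverses restrict to
standard left inverses on subobjects, so the same holds for every irreducible $v$.
Thus condition c) of Lemma 6.1 holds for $G^+$, and so does condition a).

For $T\in(\iota,v)_{\cal O}$, the sum $\sum_iT_i^*T_i$ lies in the $C^*$--algebra $N$.
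Hence the GNS representation is bounded.

Finally let $G$ act by $\alpha=({\rm id}\otimes\pi)\alpha^+$. The state $\varphi$ remains
invariant, and $\sigma$ is unchanged because $f^+=f\circ\pi$. So condition a) holds for
$G$. The spaces of arrows for $G$ contain those for $G^+$, and $\Phi_u$ extends $\Phi_U$.
\medskip

\noindent{\bf 6.3 Lemma} {\sl
\begin{description}
\item{\rm a)} Let $w$ be a representation containing $\iota$. Then $D={\rm End}(H_w)$,
with the action $x\mapsto w(x\otimes1)w^*$ and the state ${\rm Tr}(F_w\,\cdot)/d(w)$, is
tracial. Moreover $(\iota,v)_D\ne0$ for every irreducible $v\subset w$.
\item{\rm b)} An algebraic free product of tracial $G$--algebras is tracial for the free
product state.
\end{description}}
\medskip

\noindent{\bf Proof} a) The state is invariant by unitarity of
$F_w^{1/2}(w_{ij}^*)F_w^{-1/2}$. We have $\sigma(x)=F_wxF_w^{-1}$, which gives condition
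a) of Lemma 6.1. Let the index $0$ label a trivial summand of $w$, and let $i$ run over a
basis of $v$. The matrix units $e_{0i}$ then form a nonzero element of $(\iota,v)_D$.

b) The coactions extend to a coaction on the free product. On each free factor,
$\alpha(\ker\varphi)\subset\ker\varphi\otimes{\cal A}$. Hence $\alpha$ maps a reduced word
to a sum of reduced words tensored with elements of ${\cal A}$, and the free product state
is invariant.

The map $\sigma$ is multiplicative and preserves the centred part of each factor. For
reduced words, $\varphi(x_1\cdots x_k\,y_l\cdots y_1)$ vanishes unless $k=l$ and $x_i,y_i$
come from the same factor for every $i$. In that case it equals
$\prod_i\varphi(x_iy_i)$. Thus condition a) of Lemma 6.1 passes to the free product.

\section{The embedding theorem}

\noindent{\bf 7.1 Theorem} {\sl Let $N\subset M$ be II$_1$ factors of finite index $\ell$,
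and let $\kappa\ge1$. Then $N\subset M$ embeds into an inclusion of II$_1$ factors of index
$\kappa^2$ if and only if one of the following holds:
\begin{description}
\item{\rm a)} $\kappa=\nu+\nu^{-1}$ with $0<\nu\le1$, and $\ell\le1+\nu^{-2}$;
\item{\rm b)} $\kappa=\nu+\nu^{-1}$ with $0<\nu\le1$, and $\ell=[2][n+2]/[n+1]$ for an
integer $n\ge0$;
\item{\rm c)} $\kappa=2\cos(\pi/c)$ for an integer $c\ge3$, and either
$\ell\in\{1,\kappa^2\}$, or $\ell=2$ with $c$ even, or $\ell=4\cos^2(\pi/5)$ with
$c\in\{10,30\}$.
\end{description}
In particular, with $\ell$ ranging over the Jones set, these are exactly the pairs of
indices of commuting squares of II$_1$ factors with $[Q:P]<\infty$.}
\medskip

Necessity follows from Propositions 3.2 and 3.3, and sufficiency in case c) from
Proposition 5.1. Cases a) and b) follow from the next theorem, applied to $S_\nu U(2)$.
\medskip

\noindent{\bf 7.2 Theorem} {\sl Let $G$ be a compact matrix quantum group whose fundamental
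representation $u$ is irreducible of quantum dimension $\kappa=\nu+\nu^{-1}$, with
$0<\nu\le1$. Let $N_s\subset M_s$ be a countable family of inclusions of II$_1$ factors
whose indices satisfy $(1.1)$. There is a minimal action $\alpha$ of $G$ on a factor $W$
such that
$$P=W^\alpha\ \subset\ Q=(u,u)_W$$
is an irreducible inclusion of II$_1$ factors of index $\kappa^2$, into which every
$N_s\subset M_s$ embeds.}
\medskip

\noindent{\bf Proof} Let ${\cal O}$ be the free product of the following tracial
$G$--algebras:
\begin{description}
\item{\rm i)} the algebras given by Lemma 6.2 for the inclusions $N_s\subset M_s$;
\item{\rm ii)} the algebra $D$ of Lemma 6.3 a), for $w=\iota\oplus u\oplus(\bar u\otimes u)$;
\item{\rm iii)} a II$_1$ factor $L$, with its trace and the trivial action.
\end{description}
By Lemma 6.3 b), $({\cal O},\varphi)$ is tracial. Let $W$ be its weak closure in the GNS
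representation, with cyclic vector $\Omega$.

Condition a) of Lemma 6.1 is the KMS condition for the one parameter automorphism group
defined by the Woronowicz characters. Hence $\varphi$ is faithful on $W$. The unitary
$x\Omega\otimes\xi\mapsto\alpha(x)(\Omega\otimes\xi)$ implements $\alpha$, so $\alpha$
extends to a normal action on $W$. It is faithful because of the free factor $D$.

For a representation $v$, the map
$$T\mapsto({\rm id}\otimes{\rm id}\otimes h)
\big(v_{13}({\rm id}\otimes\alpha)(T)v_{13}^*\big)$$
is a normal projection of ${\rm End}(H_v)\otimes W$ onto $(v,v)_W$. It sends matrices over
${\cal O}$ into $(v,v)_{\cal O}$, so the latter algebra is weakly dense in $(v,v)_W$. By
Lemma 6.1 b), $t_v$ is therefore a faithful normal finite trace on $(v,v)_W$.

Next we compute relative commutants. The algebra $L$ lies in the centralizer of $\varphi$.
Decomposing into reduced words shows that $L^2(W)\ominus L^2(L)$ is a multiple of the coarse
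$L$--bimodule, which has no nonzero central vectors. Hence $L'\cap W=L'\cap L={\Bbb C}$.
Since $L\subset P$, the action is minimal, and
$$P'\cap(v,v)_W=(v,v)\eqno(7.1)$$
for every $v$. In particular $P$ and $Q$ are II$_1$ factors and $P'\cap Q={\Bbb C}$.

The trace of $Q$ is $\kappa^{-1}t_u$, so $E_P=\kappa^{-1}\Phi_u$. By Lemma 6.2 this
restricts to $E_{N_s}$ on $M_s$, and the trace of $Q$ restricts to that of $M_s$. Thus each
$N_s\subset M_s$ embeds into $P\subset Q$.

It remains to compute the index. Let $Q_1=(\bar u\otimes u,\bar u\otimes u)_W$, which
contains $Q$ as $1_{\bar u}\otimes Q$, and let $e=\kappa^{-1}R_uR_u^*\in Q_1$. By $(7.1)$,
a central element of $Q_1$ acts as a scalar on each isotypic component $v$ of
$\bar u\otimes u$. By Lemma 6.3 a), each such component is joined to the trivial one by a
nonzero element of $(\iota,v)_W$. So these scalars agree and $Q_1$ is a II$_1$ factor.

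The conjugate equations give
$$exe=E_P(x)e\quad(x\in Q),\qquad E_Q(e)=\kappa^{-2}.$$
By Frobenius reciprocity, every element of $(\bar u\otimes u,\iota)_W$ has the form
$R_u^*(1_{\bar u}\otimes x)$ with $x\in Q$. Hence $eQ_1=eQ$, and the linear span of $QeQ$
is a nonzero two sided ideal of $Q_1$. A II$_1$ factor is algebraically simple, so
$1=\sum_ix_iey_i$ for finitely many $x_i,y_i\in Q$.

Multiplying this identity on the right by $xe$ and applying $E_Q$ gives
$x=\sum_ix_iE_P(y_ix)$ for all $x\in Q$. Applying $E_Q$ to the identity itself gives
$\sum_ix_iy_i=\kappa^2$. Therefore $[Q:P]=\kappa^2$.
\medskip

\noindent{\bf 7.3 Corollary} {\sl Let $d\ge2$ and $0<\mu\le1$, and define $\nu\in(0,1]$ by
$$\nu+\nu^{-1}=\mu^{1-d}+\mu^{3-d}+\dots+\mu^{d-1}.$$
An inclusion of II$_1$ factors embeds into the inclusion $W^\alpha\subset(u,u)_W$ of some
minimal action of $S_\mu U(d)$ with II$_1$ fixed point algebra if and only if its index
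satisfies $(1.1)$.}
\medskip

\noindent{\bf Proof} The defining representation $u$ is irreducible of quantum dimension
$\nu+\nu^{-1}$, so sufficiency follows from Theorem 7.2. For necessity, the inclusion
defined by a minimal action is irreducible of index $d(u)^2$ \cite{U}, and Propositions 3.2
and 3.3 apply.

\end{document}
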